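\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}[2]{\mathrm{ov}(#1,#2)}

\begin{document}
\title{Removing free faces from cubulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hagen and Touikan showed that a cocompact action on a CAT(0) cube complex can be replaced by one in which every hyperplane is essential. We study when the same can be done for intersections of hyperplanes in all codimensions, which amounts to removing all free faces. We prove that a group acting geometrically on a CAT(0) cube complex with a rank-one element acts geometrically on a CAT(0) cube complex without free faces. The conclusion also holds for virtually special geometric actions, and for all geometric actions in dimension at most $3$. It fails in general: we construct a compact nonpositively curved cube complex of dimension $4$ that is not homotopy equivalent to any such complex without free faces, of any dimension.
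\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A group that acts cocompactly on one CAT(0) cube complex usually acts on many, and a great deal depends on choosing a good one. Caprace and Sageev \cite{CS} showed that the complex can be taken to be \emph{essential}: every halfspace contains points arbitrarily far from its hyperplane. Hagen and Touikan \cite{HT} went one level down. Their \emph{panel collapse} produces a cocompact action on an essential complex in which each hyperplane, viewed as a cube complex, is also essential.

It is natural to continue, and to ask that every intersection of hyperplanes be essential. This holds exactly when the complex has \emph{no free faces} (Lemma~\ref{lem:free}), or equivalently when its CAT(0) metric is geodesically complete. That condition is a hypothesis of several rigidity results, such as \cite[Theorem A]{BF} and \cite[Theorem H]{CS}. Panel collapse achieves it in dimension $2$. In higher dimensions it does not, since three hyperplanes can cross essentially in pairs while two of them have compact intersection.

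Our main result reaches all codimensions at once. An action is \emph{geometric} if it is proper and cocompact.

\begin{thmi}[Removing free faces, Section~\ref{sec:close}]\label{thm:main}
Let $G$ act geometrically on a CAT(0) cube complex $\Psi$, and suppose that some element acts as a rank-one isometry. Then $G$ acts geometrically on a CAT(0) cube complex $\Omega$ without free faces. In particular:
\begin{enumerate}
\item $\Omega$ is geodesically complete;
\item the stabiliser of each nonempty intersection of hyperplanes of $\Omega$ acts essentially on that intersection.
\end{enumerate}
\end{thmi}

By rank rigidity \cite[Theorem 6.3]{CS}, the hypothesis holds whenever $\Psi$ is unbounded, essential and irreducible. We make no assumption about torsion, hyperbolicity or separability. There is a price: whereas panel collapse yields a subspace of $\Psi$, our construction merges hyperplanes and adds cubes, and $\dim\Omega$ is in general much larger than $\dim\Psi$.

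\subsection*{Products and special groups}
Combining Theorem~\ref{thm:main} with panel collapse, we can treat many products.

\begin{thmi}[Section~\ref{sec:app}]\label{thm:product}
Let $G$ act geometrically and essentially on a product $\Psi_1\times\dots\times\Psi_k$ of irreducible CAT(0) cube complexes. Let $H_i\le\Aut(\Psi_i)$ be the group induced by the stabiliser of the $i$th factor. Suppose that, for each $i$, either $H_i$ acts properly on $\Psi_i$ or $\dim\Psi_i\le2$. Then $G$ acts geometrically on a CAT(0) cube complex without free faces.
\end{thmi}

\begin{cori}\label{cor:list}
Let $G$ act geometrically on a CAT(0) cube complex $\Psi$. Then $G$ acts geometrically on a CAT(0) cube complex without free faces in each of the following cases:
\begin{enumerate}
\item $G$ is hyperbolic or acylindrically hyperbolic;
\item a finite-index subgroup of $G$ acts freely on $\Psi$ with special quotient;
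\item $\dim\Psi\le3$.
\end{enumerate}
\end{cori}

For example, in view of \cite{BW}, every closed hyperbolic $3$--manifold is homotopy equivalent to a compact nonpositively curved cube complex without free faces.

\subsection*{Free faces that cannot be removed}
One would like to drop the hypotheses altogether. This is impossible, already in the first dimension not covered by Corollary~\ref{cor:list}.

\begin{thmi}[Section~\ref{sec:counter}]\label{thm:counter}
There is a group that acts freely and cocompactly on a $4$--dimensional CAT(0) cube complex, but does not act geometrically on any CAT(0) cube complex without free faces.
\end{thmi}

The group is a lattice in the product of a tree and a $3$--dimensional building $X$. Its cocompact action on $X$ is not equivariantly quasi-isometric to an action on a locally finite CAT(0) cube complex without free faces (Proposition~\ref{prop:nonproper}). So for the non-proper actions allowed in \cite{HT}, panel collapse has no analogue in all codimensions.

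\subsection*{Earlier work}
Besides \cite{CS,HT}, the closest result that we know is due to Shepherd \cite{Shepherd}, who showed that all quarterspaces of a cocompact cubulation can be made deep. Fioravanti and Hagen \cite{FH} produce new cubulations of hyperbolic groups by bending hyperplanes.

Several of our tools are borrowed. Pairing opposite hyperplanes along a relator is Wise's construction \cite{Wise04,Wise21}, and our cocompactness argument follows Sageev \cite{Sageev97}. Building words with small overlaps from rank-one elements is a standard technique; compare \cite{BeFu}. In Section~\ref{sec:counter}, the group is a graph of lattices in the sense of Hughes \cite{Hughes}, and Lemma~\ref{lem:dense} adapts a commutator argument of Burger and Mozes \cite{BM}. The first step of Lemma~\ref{lem:classify} is related to the description of open subgroups in \cite{DMS}.

\subsection*{Outline of the paper}
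We assume that the reader knows the basic theory of CAT(0) cube complexes, including the complex dual to a wallspace \cite{Sageev95,Nica}. Section~\ref{sec:ingredients} collects definitions and estimates, and explains the strategy. Section~\ref{sec:turns} builds a cubulation containing a few ``sharp turns''. Section~\ref{sec:close} uses them to prove Theorem~\ref{thm:main}. Section~\ref{sec:app} gives the applications, and Section~\ref{sec:counter} the counterexample.

\section{Ingredients}\label{sec:ingredients}

Unless we say otherwise, distances and geodesics are those of the $1$--skeleton. The carrier of a hyperplane $h$ is denoted $N(h)$. A hyperplane \emph{crosses} a subcomplex $B$ if it is dual to an edge of $B$, and $\W(B)$ is the set of such hyperplanes. The \emph{overlap} of two subcomplexes is
\[\ov{B}{B'}=|\W(B)\cap\W(B')|.\]
We say that $B$ \emph{overlaps} $B'$ if this number is positive.

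\subsection{Free faces and turns}

\begin{defn}[Free face, straight, sharp]
A \emph{free face} is a cube that is a codimension--$1$ face of exactly one cube. Two distinct edges at a vertex form a \emph{straight turn} if they are not adjacent in the link. The turn is \emph{sharp} if, in addition, they have no common neighbour in the link.
\end{defn}

\begin{lem}\label{lem:free}
A finite-dimensional CAT(0) cube complex $\Omega$ has no free faces if and only if $\Omega$ and all nonempty intersections of its hyperplanes are essential. In that case, if $G$ acts cocompactly on $\Omega$, the stabiliser of each such intersection acts essentially on it.
\end{lem}

\begin{proof}
Let $Y$ be $\Omega$ or an intersection of hyperplanes. The cubes of $Y$ correspond to the cubes of $\Omega$ crossed by all of these hyperplanes. So if $\Omega$ has no free faces, then neither does $Y$. Each edge of $Y$ then extends to a CAT(0) geodesic line in $Y$ \cite[Proposition II.5.10]{BH}. Both ends of this line diverge from the dual hyperplane, by convexity of the distance function. Hence $Y$ is essential.

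Conversely, if $f$ is a free face, then the intersection of the hyperplanes crossing $f$ has a vertex of valence one, and so is not essential. The last assertion holds because the stabiliser of $Y$ acts cocompactly on $Y$.
\end{proof}

\subsection{Slim geodesics}

\begin{defn}[Slim]
Let $D\ge1$ be an integer. A finite or bi-infinite geodesic $w$ is \emph{$D$--slim} if $\ov{w}{N(h)}\le D$ for every hyperplane $h$.
\end{defn}

Number the vertices $w(i)$ of $w$ consecutively, starting from $0$ if $w$ is finite. Let $h_i$ be dual to the edge $[w(i-1),w(i)]$, and call the side containing $w(i)$ \emph{positive}. Let $\pi_w$ be the function on vertices that satisfies $\pi_w(w(i))=i$, increases by $1$ on passing to the positive side of any $h_i$, and does not change across other hyperplanes. If $w$ is $D$--slim, then:
\begin{itemize}
\item[(P1)] For a connected subcomplex $B$, the set $\pi_w(B)$ is an interval of integers of diameter at most $\ov{w}{B}$. In particular, $\pi_w(N(h_i))\subset[i-D,i+D]$.
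\item[(P2)] If $B$ overlaps $B'$, then $\pi_w(B)$ and $\pi_w(B')$ are at distance at most $D$, since $B$ and $B'$ meet a common carrier.
\end{itemize}

\begin{lem}\label{lem:middle}
Let $w$ be $D$--slim, and let $B$ be a connected subcomplex with $\pi_w(B)\supset[a,b]$.
\begin{enumerate}
\item If $a+D<i<b-D$, then $h_i$ crosses $B$.
\item Suppose that $B$ is a geodesic, and that $v\in B$ is a vertex with $a+5D<\pi_w(v)<b-5D$. Then each edge of $B$ at $v$ is dual to a hyperplane crossing $w$, and $d(v,w)\le D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be on the positive side of $h_i$. If $j<i$ and $v$ is on the negative side of $h_j$, then $h_j$ crosses $h_i$. There are at most $D$ such $j$, so $\pi_w(v)\ge i-D$. Likewise $\pi_w\le i+D$ on the negative side of $h_i$. This gives (1).

For (2), let $h$ be dual to an edge of $B$ at $v$, and put $i=\pi_w(v)-4D$ and $j=\pi_w(v)+4D$. By (1), $h_i$ and $h_j$ cross $B$. The images of $N(h_i),N(h),N(h_j)$ under $\pi_w$ occur in this order, with gaps of at least $2D$. So the three hyperplanes are disjoint and, by the first paragraph, neither $h_i$ nor $h_j$ separates the other two. Since all three cross the geodesic $B$, the hyperplane $h$ separates $h_i$ from $h_j$. Hence $h$ crosses $w$.

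Choose a vertex $v'\in w\cap N(h)$, and let $h'$ be a hyperplane separating $v$ from $v'$. Then $h'$ crosses $N(h)$. Suppose that $h'$ does not cross $w$, so that it separates $v$ from $w$. Since $B$ crosses $h'$ at most once, one of the edges of $B$ dual to $h_i,h_j$ is on the same side of $h'$ as $v$. Then $h'$ crosses $N(h_i)$ or $N(h_j)$, contradicting (P2). Thus $d(v,v')\le\ov{w}{N(h)}\le D$.
\end{proof}

\subsection{Chains}

\begin{defn}[Chain]
Let $E\ge D$ be integers. A \emph{$(D,E)$--chain} is a sequence $B_0,w_1,B_1,\dots,w_k,B_k$ of connected subcomplexes such that, for each $j$:
\begin{itemize}
\item $w_j$ is a $D$--slim geodesic containing vertices $p_j\in B_{j-1}$ and $q_j\in B_j$ with $d(p_j,q_j)\ge10E$;
\item $\ov{w_j}{w_{j-1}\cup B_{j-1}}\le E$ and $\ov{w_j}{B_j\cup w_{j+1}}\le E$, where $w_0=w_{k+1}=\emptyset$.
\end{itemize}
We write $U$ for the union of all the terms, and $U_j^-$ and $U_j^+$ for the unions of the terms strictly before and strictly after $w_j$.
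\end{defn}

\begin{lem}\label{lem:chain}
In a $(D,E)$--chain, the following hold.
\begin{enumerate}
\item $\ov{w_j}{U_j^\pm}\le E$. Hence $\pi_{w_j}$ maps $U_j^-$ to within $E$ of $\pi_{w_j}(p_j)$, and $U_j^+$ to within $E$ of $\pi_{w_j}(q_j)$.
\item If a connected subcomplex $C$ has overlap at most $E$ with each term, then $\ov{C}{U}\le3E$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat $U_j^+$ by downward induction on $j$; the other case is symmetric. For $j=k$ there is nothing to prove. For $j<k$, the function $\pi_{w_{j+1}}$ maps $U_{j+1}^+$ to within $E$ of the image of $q_{j+1}$, by induction. It maps the connected set $w_j\cup B_j$ to within $E$ of the image of $p_{j+1}$. By (P2), $w_j$ does not overlap $U_{j+1}^+$. So $\ov{w_j}{U_j^+}=\ov{w_j}{B_j\cup w_{j+1}}\le E$.

For (2), if $C$ overlapped both $U_j^-$ and $U_j^+$, then $\pi_{w_j}(C)$ would have diameter at least $8E-2D>E$, contradicting (P1). So $C$ overlaps at most three terms.
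\end{proof}

\subsection{Motivating example}
Suppose that a compact nonpositively curved square complex has a free edge. Gluing this edge to a distant non-free edge removes the free face, but adds a free factor $\Z$ to the fundamental group. We would like to kill that factor by attaching a disc tiled by squares.

Where the disc has three squares at a boundary vertex, it can be attached along any turn without violating the link condition. However, the disc must also have corners, and these have to be placed on sharp turns. The Euclidean plane has no sharp turns, and we use the rank-one element to create some. Doing so creates an uncontrolled number of new free faces. What saves the argument is that two sharp turns, suitably placed, generate as many more as we need.

\section{Creating sharp turns}\label{sec:turns}

For geometric actions on proper CAT(0) spaces, the rank-one isometries are exactly the Morse elements of the group \cite{BeFu,ChSu}. So the hypothesis of Theorem~\ref{thm:main} does not depend on the cubulation. The goal of this section is the following.

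\begin{prop}\label{prop:seed}
Let $G$ be as in Theorem~\ref{thm:main} and not virtually cyclic. After replacing $G$ by its quotient by a finite normal subgroup, there is a geometric action of $G$ on a CAT(0) cube complex $\Psi_\bullet$ containing an edge path $t_1\cdots t_5$, with vertices $y_0,\dots,y_5$, such that:
\begin{enumerate}
\item $y_{j+2}\in Gy_j$ for $0\le j\le3$;
\item the edges $gt_j$, for $(g,j)\in G\times\{1,\dots,5\}$, are pairwise distinct, and any two with a common vertex form a straight turn;
\item the turn $t_j,t_{j+1}$ is sharp for $1\le j\le4$.
\end{enumerate}
\end{prop}

\subsection{A geodesic with small overlaps}

\begin{lem}\label{lem:axis}
Let $G$ be as in Proposition~\ref{prop:seed}, and let $K$ be its largest finite normal subgroup. Then $G/K$ acts geometrically on a CAT(0) cube complex in which some element translates a slim bi-infinite geodesic.
\end{lem}

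\begin{proof}
The subgroup $K$ exists because the finite subgroups of $G$ have bounded order. After subdividing, $K$ fixes a vertex $v$, and so fixes $Gv$ pointwise. Consider the nontrivial partitions of $Gv$ induced by hyperplanes. Each is induced by boundedly many hyperplanes, since $G$ is finitely generated. Crossing partitions come from crossing hyperplanes. Hence $G/K$ acts geometrically on the complex dual to this set of partitions, and we may assume that $K=1$.

Subdivide to remove inversions, and pass to the essential core \cite[Proposition 3.5]{CS}. The core is irreducible, since $G$ has a Morse element $g$. Moreover $G$ fixes no point at infinity. Indeed, such a point would be an endpoint of the axis of $g$. By properness, each generator of $G$ would then commute with a power of $g$, so a power of $g$ would be central and $G$ would be virtually cyclic.

The Irreducibility Criterion and the Double Skewering Lemma of \cite{CS} now provide an element $u$ and a halfspace $\mathfrak h$, bounded by $h$, such that $u\mathfrak h\subsetneq\mathfrak h$ and no hyperplane crosses both $h$ and $uh$. By \cite{Haglund07}, $u$ translates a geodesic $A$, by some distance $\tau$. Each carrier is crossed by at most one $u^ih$, so its vertices lie in two consecutive slabs $u^i\mathfrak h-u^{i+1}\mathfrak h$. All edges dual to hyperplanes crossing a given carrier therefore lie in four consecutive slabs. Each slab contains $\tau$ vertices of $A$, so $A$ is $4\tau$--slim.
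\end{proof}

For the rest of this section, $G$ is not virtually cyclic and has no nontrivial finite normal subgroup. It acts geometrically on $\Psi$, and $u\in G$ translates a $D_0$--slim geodesic $A$ by $\tau\ge1$. Fix a vertex $x\in A$.

\begin{lem}\label{lem:comm}
Let $M$ be the commensurator of $\langle u\rangle$ in $G$. Then $[M:\langle u\rangle]<\infty$ and $M$ preserves $\W(A)$. There is $b_0$ such that $\ov{A}{gA}\le b_0$ for all $g\notin M$.
\end{lem}

\begin{proof}
Let $F$ be the finite set of elements moving $x$ by at most $D_0+2\tau$. If $\ov{A}{gA}$ is large, then $\pi_A(gA)$ is a long interval. By Lemma~\ref{lem:middle}(2), there are then more than $|F|$ values of $i$ for which some $u^{-i}gu^j$ lies in $F$. Two of these elements coincide, so $g\in M$.

Conversely, if $g\in M$, then $A$ and $gA$ are at finite Hausdorff distance. Thus $\pi_A(gA)=\Z$, and Lemma~\ref{lem:middle}(1) and symmetry give $\W(A)=\W(gA)$. The first paragraph now shows that $M=\langle u\rangle(F\cap M)\langle u\rangle$, which is a finite union of cosets of $\langle u\rangle$.
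\end{proof}

\begin{lem}\label{lem:small}
For every $\lambda$, there are an integer $D$ and a finite $D$--slim geodesic $w$ with $|w|\ge\lambda D$ and $\ov{w}{gw}\le D$ for all $g\ne1$.
\end{lem}

\begin{proof}
We have $M\ne G$, and conjugates of $M$ by elements of distinct left cosets have finite intersection. So the intersection of all the conjugates is finite and normal, hence trivial. Choose $f_1,\dots,f_r$ in distinct cosets, with $r\ge2$, so that the groups $M_j=f_jMf_j^{-1}$ have trivial intersection. Extend the indices periodically. Replacing $u$ by a power, assume that $\langle u\rangle$ is normal in $M$, and put $u_j=f_juf_j^{-1}$.

\textbf{The construction.} Let $B$ be a finite connected subcomplex containing every $f_jx$, and let $E=D_0+b_0+|\W(B)|$. For a large integer $k$, put $g_0=1$ and
\[m_j=10E(k+j),\qquad g_j=u_1^{m_1}\cdots u_j^{m_j},\qquad A_j=g_{j-1}f_jA=g_jf_jA\]
for $1\le j\le k$. Let $B_j=g_jB$, and let $\alpha_j\subset A_j$ join $p_j=g_{j-1}f_jx$ to $q_j=g_jf_jx$. The lengths $|\alpha_j|=m_j\tau$ increase in steps of at least $10E$. They lie in $[\ell,2\ell]$, where $\ell=10Ek\tau$.

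Both $B_0,A_1,\dots,A_k,B_k$ and $B_0,\alpha_1,\dots,\alpha_k,B_k$ are $(D_0,E)$--chains. Let $U$ and $U_j^\pm$ refer to the second one. Lemma~\ref{lem:chain}(1), applied to the first, shows that the sets $\W(A_j)$ are distinct and that
\begin{equation}\label{eq:upper}
\ov{A_j}{U}\le|\alpha_j|+2E.
\end{equation}
Call the $i$th hyperplane of $\alpha_j$ \emph{central} if $3E<i<|\alpha_j|-3E$. There are at least $|\alpha_j|-7E$ of these, and none crosses $U_j^\pm$. By Lemma~\ref{lem:middle}(1), they cross every connected subcomplex that meets or overlaps both $U_j^-$ and $U_j^+$.

Let $w$ be a geodesic from $p_1$ to $q_k$. It crosses all the central hyperplanes, so $|w|\ge k\ell/2$. Since $\W(w)\subset\W(U)$, Lemma~\ref{lem:chain}(2) shows that $w$ is $3E$--slim. Put $D=(3r+4)(2\ell+E)$, so that $|w|/D\to\infty$ as $k\to\infty$. It remains to show that, for large $k$, the inequality $\ov{U}{gU}>D$ forces $g=1$.

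\textbf{Matching the axes.} If $\ov{U}{gU}>D$, there is an interval $I$ of at least $3r+3$ indices $j$ for which $gU$ overlaps both $U_j^-$ and $U_j^+$. For $j\in I$ we get
\[\ov{\alpha_j}{gU}\ge|\alpha_j|-7E>3E.\]
By Lemma~\ref{lem:chain}(2), $\ov{\alpha_j}{g\alpha_{j'}}>E$ for some $j'$. By Lemma~\ref{lem:comm}, $\W(A_j)=g\W(A_{j'})$, so $j\mapsto j'$ is well-defined and injective. Now \eqref{eq:upper} gives $|\alpha_j|\le|\alpha_{j'}|+9E$, and hence $j\le j'$.

Unless $j'$ is the least or greatest element of the image of $I$, the same argument applies to $g^{-1}$ and $j'$, and gives $j'\le j$. So $g$ preserves $\W(A_j)$ for all but at most two $j\in I$, and therefore for $r+1$ consecutive indices.

\textbf{Conclusion.} Put $z_j=g_j^{-1}gg_j$. If $j$ and $j+1$ are among these indices, then $z_j$ lies in the finite group $M_j\cap M_{j+1}$. Suppose that $j-1$ is also among them. The element $z_{j-1}$ centralises or inverts $u_j$, so $z_j=z_{j-1}$ or $z_j=z_{j-1}u_j^{2m_j}$. The second option is impossible for large $k$, since $z_{j-1}$ and $z_j$ lie in fixed finite sets. Thus a conjugate of $g$ lies in every $M_j$, and $g=1$.
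\end{proof}

\subsection{New walls}
Apply Lemma~\ref{lem:small} with $\lambda$ large. Among the oriented edges $[w(i),w(i+1)]$ with $i$ a multiple of $1000D$, six then lie in one $G$--orbit, say at $i_0<\dots<i_5$. Put $y_j=w(i_j)$ for even $j$, and $y_j=w(i_j+1)$ for odd $j$. Then $y_{j+2}\in Gy_j$, and the subpath $w_j$ from $y_{j-1}$ to $y_j$ has odd length $2n_j-1$, with $n_j\ge500D$. Let $L=2\max n_j$.

A \emph{relator} is a pair $\rho=(g,j)\in G\times\{1,\dots,5\}$. Write $w_\rho=gw_j$, $n_\rho=n_j$ and $\pi_\rho=\pi_{w_\rho}$. Each $w_\rho$ is $D$--slim, and
\[\ov{w_\rho}{w_\sigma}\le D\qquad\text{whenever }\rho\ne\sigma.\]
Form a graph $\Gamma$ from $\Psi^{(1)}$ by adding, for each $\rho$, an edge $t_\rho$ joining the endpoints of $w_\rho$.

\begin{defn}[Letter, wall, support]
A \emph{letter} is a hyperplane of $\Psi$ or an edge $t_\rho$. The letters \emph{of $\rho$} are $h_0=t_\rho$ and the hyperplanes $h_1,\dots,h_{2n_\rho-1}$ crossing $w_\rho$, in order. For $0\le i<n_\rho$, we say that $h_i$ and $h_{i+n_\rho}$ are \emph{opposite in $\rho$}. A \emph{wall} is a class of the equivalence relation on letters generated by oppositeness.

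A wall $W$ \emph{meets} $\rho$ if it contains a letter of $\rho$. Put $N(t_\rho)=\{w_\rho(0)\}$. The \emph{support} $S(W)\subset\Psi$ is the union of the sets $N(l)$ for $l\in W$ and the paths $w_\rho$ for the relators met by $W$. It is connected.
\end{defn}

Each edge of $\Gamma$ determines a letter, and hence a wall, to which we say it is \emph{dual}. The boundaries of squares and the cycles $w_\rho t_\rho$ generate $H_1(\Gamma)$, and each has an even number of edges dual to a given wall $W$. So $W$ divides the vertices into two sides, and an edge joins different sides exactly when it is dual to $W$. Let $\Psi_\bullet$ be the cube complex dual to this wallspace. There is an equivariant map $\Gamma\to\Psi_\bullet$ taking edges to edges.

Any two letters of a wall are joined by a \emph{ladder}: a sequence $l_0,\rho_1,l_1,\dots,\rho_k,l_k$ in which $l_{j-1},l_j$ are opposite in $\rho_j$, and $\rho_j\ne\rho_{j+1}$. Only $l_0$ and $l_k$ can fail to be hyperplanes. The sequence $N(l_0),w_{\rho_1},\dots,w_{\rho_k},N(l_k)$ is a $(D,2D)$--chain, so Lemma~\ref{lem:chain}(1) gives
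\begin{equation}\label{eq:ladder}
d\big(\pi_{\rho_j}(N(l_0)),\pi_{\rho_j}(N(l_k))\big)\ge n_{\rho_j}-4D\qquad(1\le j\le k).
\end{equation}

\begin{lem}\label{lem:support}
Let $W,W'$ be walls.
\begin{enumerate}
\item If $W$ does not meet the relator $\sigma$, then $\pi_\sigma(S(W))$ has diameter at most $6D$.
\item If $W$ and $W'$ cross, then some hyperplane in $W$ crosses $S(W')$.
\end{enumerate}
\end{lem}

\begin{proof}
Any two vertices of $S(W)$ lie in the chain of a single ladder in $W$. So (1) follows from (P1) and Lemma~\ref{lem:chain}(2), with $C=w_\sigma$.

The conclusion of (2) says that a hyperplane of $W$ crosses one of $W'$, or that $W$ and $W'$ meet a common relator. It is therefore symmetric in $W$ and $W'$. If it fails, then all edges dual to $W'$ lie on one side of $W$, and vice versa. No edge of $\Gamma$ leaves the intersection of the other two sides, so that intersection is empty.
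\end{proof}

\subsection{The action on $\Psi_\bullet$ is geometric}

\begin{lem}\label{lem:cocompact}
There are finitely many $G$--orbits of cubes in $\Psi_\bullet$.
\end{lem}

\begin{proof}
Take a ladder in $W$ and a geodesic $\gamma$ of $\Psi$ from $v_0\in N(l_0)$ to $v_{k+1}\in N(l_k)$. By \eqref{eq:ladder} and Lemma~\ref{lem:middle}(2), $\gamma$ has a vertex $v_j$ within $D$ of $w_{\rho_j}$ for each $1\le j\le k$. The subpaths between $v_j$ and $v_{j+1}$ cover $\gamma$. Each has its endpoints within $D+L$ of the convex set $N(l_j)$, and so stays within $2(D+L)$ of it.

Since medians are $1$--Lipschitz in each variable, it follows that supports are uniformly quasiconvex. The convex hull of a set is obtained by adding all geodesics between its points and iterating at most $\dim\Psi$ times \cite[Lemma 6.4]{Bowditch}. Hence the hull of $S(W)$ lies in a uniform neighbourhood of $S(W)$.

By Lemma~\ref{lem:support}(2) and the Helly property, the hulls of the supports of finitely many pairwise crossing walls share a vertex. Only boundedly many supports meet a ball of given radius. So there are finitely many orbits of pairwise crossing families, all of them finite. Each cube lies in a maximal cube, which is determined by such a family.
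\end{proof}

\begin{lem}\label{lem:proper}
Any two vertices $v,v'$ of $\Psi$ are separated by at least $d(v,v')/L$ walls.
\end{lem}

\begin{proof}
Let $\gamma$ be a geodesic of $\Psi$ from $v$ to $v'$. Call $h\in\W(\gamma)$ \emph{solitary} if no other hyperplane in its wall crosses $\gamma$. Distinct solitary hyperplanes give distinct walls separating $v$ from $v'$.

Call $\rho$ \emph{active} if $\pi_\rho(\gamma)$ has diameter at least $100D$. In that case $\ov{w_\rho}{\gamma}>D$, by Lemma~\ref{lem:middle}(1). By \eqref{eq:ladder}, a ladder joining two elements of $\W(\gamma)$ uses only active relators. So an element of $\W(\gamma)$ that is a letter of no active relator is solitary. Each relator has at most $L$ letters. It therefore suffices to show that each active $\rho$ has a solitary letter that belongs to no other active relator.

Write $\pi_\rho(\gamma)=[a,b]$ and $n=n_\rho$, and let $h_i$ be the letters of $\rho$. We claim that if $i\ge1$ is at distance more than $8D$ from both $a$ and $b$, then $h_i$ belongs to no other active relator. Suppose that $h_i$ is a letter of $\sigma\ne\rho$. Then $\pi_\rho(w_\sigma)\subset[i-2D,i+2D]$. A hyperplane crossing both $w_\sigma$ and $\gamma$ is thus dual to an edge of $\gamma$ whose image lies in $[i-3D,i+3D]$. If $i\notin[a,b]$, there is no such edge. If $i\in[a,b]$, the hyperplane crosses $w_\rho$, by Lemma~\ref{lem:middle}(2). In both cases $\ov{w_\sigma}{\gamma}\le D$, so $\sigma$ is not active. This proves the claim.

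If $a+8D<n<b-8D$, take $i=n$, so that the letter opposite $h_i$ is $t_\rho$. Otherwise take $i=\lfloor(a+b)/2\rfloor$, which lies in $[a+50D,b-50D]$. When $b\le n+8D$, the opposite letter has index $i+n>b+8D$. When $a\ge n-8D$, it has index $i-n<a-8D$.

In every case, $h_i$ lies in $\W(\gamma)$, its opposite letter does not, and neither belongs to another active relator. A ladder of active relators starting at $h_i$ must therefore stop at the opposite letter. So $h_i$ is solitary.
\end{proof}

\subsection{The turns}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
By Lemmas~\ref{lem:cocompact} and~\ref{lem:proper}, $G$ acts geometrically on $\Psi_\bullet$, and $\Gamma\to\Psi_\bullet$ is injective on vertices. Distinct relators have distinct pairs of endpoints, since their overlap is at most $D$. So the $t_\rho$ are distinct edges of $\Psi_\bullet$. Put $t_j=t_{(1,j)}$. Assertion (1) holds by construction.

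\textbf{Straight turns.} Let $W$ be the wall containing $t_\rho$. Every nontrivial ladder starting at $t_\rho$ begins with $\rho$. Hence $S(W)=w_\rho\cup T_\rho$, where $T_\rho$ is the union of the sets $U_1^+$ of these ladders. Every hyperplane in $W$ crosses $T_\rho$. By Lemma~\ref{lem:chain}(1), $\pi_\rho(T_\rho)$ lies within $2D$ of $n_\rho$.

Let $t_\sigma\ne t_\rho$ share an endpoint $y$ with $t_\rho$, and let $W'$ be its wall. The set $\pi_\sigma(w_\rho)$ lies within $D$ of $\pi_\sigma(y)\in\{0,2n_\sigma-1\}$. By (P2), $w_\rho$ does not overlap $T_\sigma$. Thus $\ov{w_\rho}{S(W')}\le D$, and $\pi_\rho(S(W'))$ lies within $D$ of $\pi_\rho(y)$. By (P2) again, $T_\rho$ does not overlap $S(W')$. So no hyperplane of $W$ crosses $S(W')$, and $W,W'$ do not cross, by Lemma~\ref{lem:support}(2). This proves (2). It also shows that
\[\ov{S(W)}{S(W')}=\ov{w_\rho}{w_\sigma}.\]

\textbf{Sharp turns.} Now let $\rho=(1,j)$ and $\sigma=(1,j+1)$, so that this overlap is $0$. Suppose that some wall crosses both $W$ and $W'$. It contains a hyperplane $l_0$ crossing $S(W)$ and a hyperplane $l_k$ crossing $S(W')$. Choose these, and a ladder $l_0,\rho_1,\dots,l_k$, with $k$ minimal. Then $k\ge1$.

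If $W$ met $\rho_1$, then $l_1$ would cross $S(W)$. If $W'$ met $\rho_1$, then $l_0$ would cross $S(W')$. Both contradict minimality. Since the two supports contain $y$, Lemma~\ref{lem:support}(1) shows that $\pi_{\rho_1}(S(W)\cup S(W'))$ has diameter at most $12D$. This contradicts \eqref{eq:ladder} and proves (3).
\end{proof}

\section{Closing up the free faces}\label{sec:close}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An infinite virtually cyclic group acts geometrically on a line. So we may assume that $G$ acts on a complex $\Psi_\bullet$ as in Proposition~\ref{prop:seed}. We build $\Omega$ in four steps. Each piece is attached as a free $G$--orbit of copies.

\textbf{Step 1: boxes.} Let $d=\max\{2,\dim\Psi_\bullet\}$, and give $Q=[0,k]^d$ its unit cubical structure. Its boundary has $2dk^{d-1}$ cubes of dimension $d-1$, while its interior contains $\lfloor(k-1)/2\rfloor^d$ pairwise disjoint $d$--cubes. For large $k$, we can therefore choose pairwise disjoint cubes in the interior of $Q$ as follows: one $d$--cube $c_0$, and one $(d-1)$--cube $f'$ for each boundary $(d-1)$--cube $f$. Fix isomorphisms $f'\to f$ that preserve the parity of the sum of the coordinates.

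For each $c$ in a finite set of orbit representatives of the maximal cubes of $\Psi_\bullet$, take a copy $Q_c$ of $Q$ and identify $c$ with a face of $c_0$ (possibly $c_0$ itself). Attach $G\times Q_c$ equivariantly, and call the result $\Omega_1$. It is contractible. Links have changed only by gluing on flag complexes along simplices. So $\Omega_1$ is CAT(0), and straight and sharp turns of $\Psi_\bullet$ remain so.

Let $\mathcal F$ be the finite set of boundary $(d-1)$--cubes of the boxes $Q_c$. For $f\in\mathcal F$, let $\mu'_f$ be a shortest path in $\Omega_1$ from $f'$ to $y_3$. Let $\mu_f$ be a geodesic from $y_3$ to the vertex of $f$ that corresponds to the first vertex of $\mu_f'$. Both paths have positive length. The sum $m_f=|\mu_f|+|\mu'_f|$ is even, because $\Omega_1^{(1)}$ is bipartite. Put
\[\ell_f=3m_f+8,\qquad \ell=\sum_{f\in\mathcal F}\ell_f.\]

\textbf{Step 2: a strip.} By Proposition~\ref{prop:seed}(1), we can concatenate translates of $t_2t_1$ to get a path $\alpha$ of length $\ell$ that starts at $y_2$ with $t_2$. Likewise, translates of $t_4t_5$ give a path $\beta$ of length $\ell$ that starts at $y_3$ with $t_4$.

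Attach the strip $[0,\ell]\times[0,1]$ by gluing its long sides to $\alpha$ and $\beta$, and $\{0\}\times[0,1]$ to $t_3$. Do so equivariantly. The result $\Omega_2$ deformation retracts to $\Omega_1$.

For $1\le i\le\ell$, the edge $r_i=\{i\}\times[0,1]$ runs from $\alpha(i)$ to $\beta(i)$. We call its translates \emph{rungs}. For odd $i$ it runs from $Gy_3$ to $Gy_2$, and for even $i$ from $Gy_2$ to $Gy_3$. Divide $r_1,\dots,r_\ell$ into consecutive blocks, of the even lengths $\ell_f$. Concatenating translates of the rungs in the block of $f$ gives a path $\sigma_f$ from $y_3$ to $g_fy_3$, for some $g_f\in G$.

\textbf{Step 3: identifications.} For all $g\in G$ and $f\in\mathcal F$, identify $gg_ff'$ with $gf$, using the chosen isomorphism. Call the result $\Omega_3$.

The cubes $gf'$ are pairwise disjoint, and they miss $\Psi_\bullet$ and the boundaries of all the boxes. So the only effect on links is that the link of a boundary vertex of a box has some links of interior vertices glued to it, each along a simplex. These links remain flag, and each old link embeds in a new one.

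In $\Omega_3$, the concatenation $\lambda_f=\mu_f\cdot g_f\mu_f'$ is a path from $y_3$ to $g_fy_3$. It does not backtrack, since the first edge of $\mu'_f$ is not in $f'$.

\textbf{Step 4: discs.} Let $m=m_f$, and take a path with vertices $v_0,\dots,v_m$. Along one side of it, lay squares $s_0,\dots,s_{2m+2}$, each glued to the next along an edge. Arrange that $s_{2i},s_{2i+1},s_{2i+2}$ occur consecutively around $v_i$, and that $s_{2i}$ contains the edge $v_{i-1}v_i$ for $1\le i\le m$.

This gives a disc $\Sigma_f$ without interior vertices, in which each $v_i$ lies in exactly three squares. Its boundary has length $4m+8$, so it consists of the given path and an arc of length $\ell_f$. Attach these to $\lambda_f$ and $\sigma_f$ respectively, equivariantly. The result is $\Omega$.

\textbf{$\Omega$ is simply connected.} By the disjointness noted in Step 3, $\Omega_3$ is homotopy equivalent to the contractible complex $\Omega_2$ with one arc added from $gf$ to $gg_ff'$ for each pair $(g,f)$. The boundary of $g\Sigma_f$ runs once over that arc, and over no other.

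\textbf{The links are flag.} Let $\Omega'$ be the image of $\Omega_1$ in $\Omega$. Its links are flag, and Proposition~\ref{prop:seed}(2),(3) hold in it. The strips and discs add only vertices and edges to these links. It suffices to check that no added edge lies in a cycle of length at most $3$. The additions are as follows.
\begin{enumerate}[(a)]
\item Each strip adds an edge joining $gt_2$ to $gt_3$ at $gy_2$, and an edge joining $gt_3$ to $gt_4$ at $gy_3$. These link edges are pairwise disjoint, by Proposition~\ref{prop:seed}(2).
\item The initial end of each rung is joined to one or two distinct ends of edges in $Gt_1\cup Gt_2$. Its terminal end is joined likewise to ends of edges in $Gt_4\cup Gt_5$.
\item Each vertex of a disc adds an arc. At a vertex $v_i$, the arc has length $3$ and distinct endpoints. At any other vertex, it joins the terminal end of one rung to the initial end of another. Each end of a rung lies on exactly one such arc, because each $r_i$ was used exactly once.
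\end{enumerate}
By (c), no short cycle passes through an interior vertex of an arc.

Consider an end of a rung. Its neighbours from (b) form a straight turn in $\Omega'$, and they are not joined by an edge from (a), since those edges involve $Gt_3$. Its one remaining neighbour is an interior vertex of an arc or a rung end of the opposite kind, and so is not adjacent to the others. Hence no short cycle passes through an end of a rung.

Any remaining short cycle containing an added edge consists of one edge from (a) and at most two edges of a link of $\Omega'$. This is excluded by sharpness. So $\Omega$ is CAT(0).

\textbf{The action is geometric.} There are finitely many orbits of cubes. The vertices of $\Psi_\bullet$ keep their finite stabilisers, and all other vertices have trivial stabilisers.

\textbf{There are no free faces.} Every cube of $\Omega'$ lies in a $d$--cube of a box. After Step 3, every $(d-1)$--cube of $\Omega'$ lies in two $d$--cubes of some box. So no cube of $\Omega'$ of dimension less than $d$ is a free face. The remaining cubes are $d$--cubes and new squares, which are maximal, and new edges. A new edge is a rung or an interior edge of a disc. A rung lies in a strip and in a disc, so in either case the edge lies in at least two squares.

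Finally, assertions (1) and (2) follow from \cite[Proposition II.5.10]{BH} and Lemma~\ref{lem:free}.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Each $H_i$ acts cocompactly and essentially on $\Psi_i$. We first find a locally finite CAT(0) cube complex $\Omega_i$ without free faces, with an action of $H_i$ and a coarsely equivariant quasi-isometry $\Psi_i\to\Omega_i$.

If $H_i$ acts properly, it contains a rank-one element \cite[Theorem 6.3]{CS}, and Theorem~\ref{thm:main} applies. If $\dim\Psi_i\le2$, subdivide, apply \cite[Theorem 1]{HT} repeatedly, and pass to the essential core. This gives a locally finite cocompact $H_i$--complex $\Omega_i$ of dimension at most $2$ that is essential and has essential hyperplanes. It has no free faces, by Lemma~\ref{lem:free}. Its vertices form an invariant subset of the subdivided $\Psi_i$, and the inclusion is a quasi-isometry because both complexes are locally finite and cocompact.

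Choose one index $i$ from each $G$--orbit of factors, and let $e_i$ be the size of that orbit. Coset representatives identify the factors in the orbit with $\Psi_i$, so that $G$ acts on $\prod\Psi_i^{e_i}$ through $\prod H_i\wr\mathrm{Sym}(e_i)$. Hence $G$ acts on $\Omega=\prod\Omega_i^{e_i}$. This complex is locally finite and has no free faces. It is coarsely equivariantly quasi-isometric to the original product, so the action is geometric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
A finite group acts on a point, so assume that $G$ is infinite. In case (1), $G$ has a Morse element \cite{Sisto}, and Theorem~\ref{thm:main} applies.

In the other cases, subdivide, pass to the essential core, and decompose it into irreducible factors. In case (3), either there is just one factor or all factors have dimension at most $2$. So Theorem~\ref{thm:product} applies.

In case (2), some finite-index subgroup $G'$ preserves the factors and acts freely with special quotient \cite{HW}. Suppose that $g\in G'$ fixes a vertex $v$ of a factor $\Psi_i$. If $g$ moved an edge at $v$, then a hyperplane of the quotient would self-intersect or directly self-osculate. So $g$ fixes the neighbours of $v$, and hence all of $\Psi_i$. Thus every $H_i$ acts properly, and Theorem~\ref{thm:product} applies again.
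\end{proof}

\section{A group whose cubulations all have free faces}\label{sec:counter}

\subsection{The building}
Let $V=\Z/7$. Let $\Lambda$ be the graph product of groups $\Lambda_s\cong\Z/6$, for $s\in V$, in which $\Lambda_s$ and $\Lambda_t$ commute unless $t=s\pm1$. Put $s^\perp=\{s+2,\dots,s+5\}$.

Let $\Delta$ be the Cayley graph of $\Lambda$ with respect to $\bigcup\Lambda_s-\{1\}$. Its vertices are \emph{chambers}, and each edge has a \emph{type} in $V$. For $J\subset V$, a \emph{$J$--residue} is a left coset of $\Lambda_J=\langle\Lambda_s:s\in J\rangle$. An $\{s\}$--residue is an \emph{$s$--panel}; here the word has its building-theoretic meaning, unrelated to \cite{HT}. Type-preserving automorphisms of $\Delta$ act on its Davis realisation $X$, a locally finite $3$--dimensional CAT(0) cube complex.

We use the following standard facts; see \cite{Caprace}. The fibres of the nearest-point projection to an $s$--panel are its six \emph{wings}. Wings are gated. In particular they are convex, have the Helly property, and contain any panel of which they contain two chambers. Two $s$--panels have the same wings exactly when they lie in one $(\{s\}\cup s^\perp)$--residue, which in this section we call a \emph{wall}. The edges joining different wings are the edges of type $s$ in the wall. The \emph{$s$--wing of $c$} is the wing, containing $c$, of the $s$--panel of $c$. If $c,c'$ are joined by an edge of type $t=s\pm1$, then the $t$--wing of $c$ lies in the $s$--wing of $c'$.

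\begin{lem}\label{lem:dense}
There is a finitely generated group $H$ of type-preserving automorphisms of $\Delta$, containing and commensurating $\Lambda$, with the following property. Let $P$ be the $s$--panel of a chamber $c$, and let $F\ni c$ be a finite subset of the $s$--wing of $c$. Then every even permutation of $P-\{c\}$ is induced by an element of $H$ fixing $F$ pointwise.
\end{lem}

\begin{proof}
Let $F_r(c,s)$ be the set of chambers in the $s$--wing of $c$ within distance $r$ of $c$. Every permutation of $\Lambda_s-\{1\}$ extends to a type-preserving automorphism that fixes the $s$--wing of $1$: act on each wing by the appropriate element of $\Lambda_s$. The commensurator of $\Lambda$ is dense in $\Aut(X)$ \cite{Haglund08,KT}. So each of these finitely many automorphisms agrees, on the ball of radius $2$ about $1$, with a type-preserving element of the commensurator. Let $H$ be generated by these elements and $\Lambda$. Then the property holds for all the sets $F_2(c,s)$.

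Assume that it holds for all the sets $F_r(c,s)$, where $r\ge2$. Fix $c$ and $s$, and let $K$ be the pointwise stabiliser of $F_r(c,s)$. It is normal in $H_c$. Let $c,c_1,\dots,c_{r+1}$ be a geodesic in the $s$--wing of $c$, and let $Q$ be the panel containing $c_r$ and $c_{r+1}$. Then $K$ preserves $Q$, so the subgroup $K_Q\le K$ fixing $Q$ pointwise is normal in $K$.

We claim that some $k\in H_c$ fixes $Q$ pointwise and acts nontrivially on $P$. Let $t\ne s$ be the type of the edge $cc_1$. If $t\in s^\perp$, then $F_r(c_1,s)$ contains $\{c\}\cup Q$, and the claim follows from the property for this set.

If $t=s\pm1$, then $Q\subset F_r(c_1,t)$. So some $k_0\in H$ fixes $Q$ pointwise and sends $c$ to another chamber $c'$ of its $t$--panel. Choose $g\in K$ acting nontrivially on $P$. The element $k_0gk_0^{-1}$ agrees with $g$ on $Q$. It fixes $F_r(c',s)$ pointwise, and this set contains $P$. So $k=gk_0g^{-1}k_0^{-1}$ proves the claim.

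The commutators of $k$ with elements of $K$ lie in $K_Q$, and some of them act nontrivially on $P$. By normality, the group induced by $K_Q$ on $P-\{c\}$ contains $\Alt(5)$. If two normal subgroups of $K$ have this property, so does their intersection, since it contains their commutator subgroup and $\Alt(5)$ is perfect. Intersecting over the finitely many $Q$ gives the property for $F_{r+1}(c,s)$.
\end{proof}

\subsection{The lattice}
Let $\Lambda'$ be the kernel of $\Lambda\to\prod\Lambda_s$. It acts freely and cocompactly on $X$. Choose generators $a_1,\dots,a_n$ of $H$ with $a_1=a_2=1$, and form the multiple HNN extension
\[G=\big\langle\Lambda',z_1,\dots,z_n\ \big|\ z_i\lambda z_i^{-1}=a_i\lambda a_i^{-1}\text{ for }\lambda\in\Lambda'\cap a_i^{-1}\Lambda'a_i\big\rangle.\]
Its Bass--Serre tree $T$ is locally finite. The group $G$ acts on $\Delta$ and $X$ through the surjection $G\to H$ given by $z_i\mapsto a_i$. The diagonal action on the $4$--dimensional complex $X\times T$ is free and cocompact. So Theorem~\ref{thm:counter} follows from the next two statements.

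\begin{lem}\label{lem:factor}
Suppose that $G$ acts geometrically on a CAT(0) cube complex $\Omega$ without free faces. Then $G$ acts on a locally finite CAT(0) cube complex $Y$ without free faces, with a $G$--equivariant quasi-isometry $\theta:\Delta^{(0)}\to Y^{(0)}$.
\end{lem}

\begin{prop}\label{prop:nonproper}
There is no pair $Y,\theta$ as in the conclusion of Lemma~\ref{lem:factor}.
\end{prop}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Subdivide $\Omega$. Since $\Lambda'$ is finitely generated and acts properly, it acts essentially on some convex subcomplex $C$ \cite[\S3]{CS}. Thus $\W(C)$ is the set of $\Lambda'$--essential hyperplanes. This set is $G$--invariant, because $G$ commensurates $\Lambda'$.

As $\Omega$ is essential, any other hyperplane separates two translates of $C$, and so crosses every element of $\W(C)$. Hence there is a $G$--invariant decomposition $\Omega=Y\times Y'$ with $C=Y\times\{o\}$. The factor $Y$ is locally finite and has no free faces. The stabiliser $G_o$ acts geometrically on $Y$, contains $\Lambda'$, and is commensurated by $G$.

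\textbf{$\Lambda'$ has finite index in $G_o$.} Otherwise $G_o$ has unbounded orbits in $T$. Its minimal subtree is then $G$--invariant, and so equals $T$. Being finitely generated, $G_o$ acts cocompactly on $T$. So there are finitely many double cosets $G_ogG_o$, and $G_o$ has finite index in $G$. Thus $Y'$ is a point, and each hyperplane of $\Omega$ is skewered by an element of $\Lambda'$ \cite[Proposition 3.2]{CS}.

The free group $F=\langle z_1,z_2\rangle$ centralises $\Lambda'$. So each $F$--orbit of hyperplanes is skewered by a single element, and crosses its axis. By Dilworth's theorem, it is a union of at most $\dim\Omega$ nested sequences. Only finitely many $F$--orbits of hyperplanes separate points of a given $F$--orbit of vertices. That orbit of vertices therefore embeds isometrically in some $(\Z^k,\ell_1)$. This is absurd, since $F$ acts properly and has exponential growth.

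\textbf{Equivariance.} We now have a $\Lambda'$--equivariant quasi-isometry $\theta:\Delta^{(0)}\to Y^{(0)}$. Let $\bar\theta$ be a quasi-inverse. For $g\in G$, the map $g^{-1}\theta g$ is equivariant under a finite-index subgroup of $\Lambda'$. So $\bar\theta g^{-1}\theta g$ is at finite distance from the identity, and its quasi-isometry constants do not depend on $g$.

Such a map sends each Morse line into a neighbourhood of itself whose size depends only on these constants and the Morse gauge. The group $\Lambda$ has a Morse element \cite{CF} and is not virtually cyclic. So there are two Morse lines with bounded coarse intersection, and each chamber is uniformly close to both lines of a translate of this pair. It follows that $\bar\theta g^{-1}\theta g$ is uniformly close to the identity.

Thus $\theta$ is coarsely $G$--equivariant. The stabiliser of a chamber has bounded orbits in $Y$, and so fixes a vertex after subdivision. Since $G$ is transitive on chambers, the orbit of this vertex defines an equivariant map at bounded distance from $\theta$.
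\end{proof}

\subsection{The halfspaces of $Y$}
Suppose that $Y$ and $\theta$ exist. Note that $\Lambda'$ acts geometrically on $Y$. A \emph{half} is the preimage $A$ under $\theta$ of a halfspace of $Y$. Let $\partial A$ be the set of endpoints of edges joining $A$ to its complement. Then $\theta(\partial A)$ is at finite Hausdorff distance from the corresponding hyperplane, because the stabiliser of the halfspace acts cocompactly on that hyperplane.

We say that $A$ \emph{cuts} a set of chambers if that set has points arbitrarily far from $\partial A$, both inside and outside $A$. Since $Y$ is essential, every half cuts $\Delta$.

Let $R$ be a $J$--residue, let $c\in R$, and let $t\notin J$. The \emph{$t$--branches} of $R$ at $c$ are the five wings of the $t$--panel of $c$ that miss $c$. The branches of $R$ cover $\Delta-R$.

\begin{lem}\label{lem:classify}
For each half $A$, there is a $J$--residue $R$ at finite Hausdorff distance from $\partial A$ such that one of the following holds, for some $s\in V$, outside a bounded neighbourhood of $R$.
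\begin{itemize}
\item[$(\mathrm I_s)$] $J=s^\perp$, and $A$ is a union of some, but not all, of the wings of an $s$--panel meeting $R$.
\item[$(\mathrm{II}_s)$] $J=V-\{s,s+1\}$, the $s$--branches of $R$ lie on one side of $A$, and the $(s+1)$--branches lie on the other.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{The residue.} For a chamber $c$, only finitely many halves have $c$ in their boundary. They are permuted by $H_c$, and have distinct intersections with some ball about $c$. So there is $r$ such that, for each $c\in\partial A$, the pointwise stabiliser in $H$ of the $r$--ball about $c$ preserves $A$. Call these balls \emph{marked}, and let $S$ be the group generated by their pointwise stabilisers.

Call a wing \emph{heavy} if it contains a marked ball. By Lemma~\ref{lem:dense}:
\begin{itemize}
\item[$(*)$] if the $s$--wing of $c$ is heavy, then $S_c$ is transitive on the other five chambers of the $s$--panel of $c$.
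\end{itemize}

For each wall with exactly one heavy wing, \emph{select} that wing. Any two selected wings intersect. Indeed, a wing disjoint from one wing of a wall lies in another wing of that wall, which would then be heavy too. A selected wing can miss $c\in\partial A$ only if its wall separates two points of the marked ball about $c$. There are finitely many such wings. By the Helly property, the gate $c_0$ of $c$ in their intersection lies in every selected wing.

A wall with no heavy wing has one of its defining panels inside each marked ball, so $S$ preserves each of its wings. For each such wall, select also the wing containing $c_0$. Let $R$ be the intersection of all selected wings. It is nonempty, convex and $S$--invariant. The same gate argument places each $c\in\partial A$ uniformly close to $R$, since up to translation there are finitely many sets of wings whose walls meet an $r$--ball.

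A panel containing two chambers of $R$ lies in $R$ and has at least two heavy wings. By $(*)$, its stabiliser in $S$ is transitive on it. So $S$ is transitive on $R$. As $S$ preserves types, $R$ is a $J$--residue for some $J$. As $S$ preserves $\partial A$, the Hausdorff distance between $R$ and $\partial A$ is finite.

\textbf{The branches.} Call $d(x,R)$ the \emph{height} of $x$, and let $e$ bound the heights on $\partial A$. Say that $x'$ is \emph{above} $x$ if it is reached from $x$ by a path along which the height strictly increases. We claim that, for $x\notin R$, all chambers above $x$ of height greater than $e$ lie on one side of $A$. We call this side the \emph{value} of $x$.

The claim is clear when $x$ has height greater than $e$, and we use downward induction. Let $s$ be the type of a descending edge at $x$. The normal form for graph products shows that all edges of types $s\pm1$ at $x$ ascend, and that no edge of type $s$ does. Two ascending edges of distinct commuting types span a square whose fourth vertex is above both, so their upper endpoints have the same value. The types $s-1$ and $s+1$ commute, and every other type except $s$ commutes with one of them. This proves the claim.

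Each chamber of a $t$--branch is above a height-one chamber of that branch. These height-one chambers are connected by edges of types $j\in J\cap t^\perp$. For such $j$, one of $t\pm1$, say $t'$, lies in $j^\perp$. The endpoints of a $j$--edge are then the starting points of parallel ascending rays of types $t',t,t',\dots$, so they have the same value. Thus each branch has a value, and lies on that side of $A$ above height $e$. The square argument also shows that branches of distinct commuting types at one chamber have the same value.

\textbf{The possible types.} Both values occur among the branches. Since $S$ is transitive on $R$, both occur at each $c\in R$. So the commutation graph on $V-J$ is a single vertex or is disconnected. Hence $V-J$ is $\{s\}$, $\{s,s+1\}$ or $\{s-1,s,s+1\}$ for some $s$.

In the last case, all the $(s\pm1)$--branches have the same value, which gives $(\mathrm I_s)$. In the first two cases, let $t\in V-J$. The residue $R$ contains chambers arbitrarily far from the wall of the $t$--panel of $c$, so the $t$--wing of $c$ is heavy. By $(*)$, all $t$--branches have the same value. This rules out $\{s\}$, and gives $(\mathrm{II}_s)$ for $\{s,s+1\}$.
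\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonproper}]
A half of type $\mathrm I_s$ can cut a $K$--residue only if $s\in K$. A half of type $\mathrm{II}_s$ can do so only if $s,s+1\in K$. Each $\{s,s+1\}$--residue is cut by some half, since it is preserved by an infinite-order element of $\Lambda'$, which skewers a hyperplane of $Y$. So, for each $s$,
\begin{equation}\label{eq:cover}
\text{one of the types }\mathrm I_s,\ \mathrm I_{s+1},\ \mathrm{II}_s\text{ occurs.}
\end{equation}
If a type occurs, then by translating we may take its residue to contain the identity chamber. We always do so below.

Suppose that $A$ has type $\mathrm{II}_0$ and that $A'$ has type $\mathrm{II}_1$ or $\mathrm I_2$. For each chamber $c$ of the $2$--panel of the identity, take a line through $c$ whose edges alternate between types $0$ and $1$. Its ends diverge from both residues, and lie on opposite sides of $A$.

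The two ends lie on a single side of $A'$, and both sides occur as $c$ varies. In type $\mathrm I_2$, this is because the line lies in the $2$--wing of $c$. In type $\mathrm{II}_1$, its ends lie in $1$--branches when $c$ is the identity, and in a $2$--branch otherwise.

Hence the hyperplanes of $A$ and $A'$ cross. Since $Y$ has no free faces, $A$ cuts the residue of $A'$, by Lemma~\ref{lem:free}. This is impossible, as that residue has no edges of type $1$. By \eqref{eq:cover}, if $\mathrm{II}_0$ occurs then so does $\mathrm I_1$. The same holds after shifting the indices.

Therefore the set of $s$ for which $\mathrm I_s$ does not occur contains no two consecutive elements of $\Z/7$. It lies in a set of the form $\{s-1,s+1,s+3\}$, so the types $\mathrm I_{s-2}$, $\mathrm I_s$ and $\mathrm I_{s+2}$ all occur.

Any two of these three indices have the form $t,t'$ with $t'\in\{t+2,t+3\}$. From any chamber of $\Lambda_{\{t,t'\}}$, a ray of types $t+1,t+2,t+1,\dots$ stays in the $t$--wing and the $t'$--wing of that chamber, and diverges from both walls. So the three corresponding hyperplanes of $Y$ cross pairwise.

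By Lemma~\ref{lem:free}, the hyperplanes of types $\mathrm I_{s-2}$ and $\mathrm I_{s+2}$ have unbounded intersection. But $(s-2)^\perp\cap(s+2)^\perp=\{s\}$. Their residues are thus subgroups with finite intersection $\Lambda_s$, and so have bounded coarse intersection. This contradiction proves the proposition, and with it Theorem~\ref{thm:counter}.
\end{proof}

Our construction gives no useful bound on dimension, which leaves the following open.

\begin{question}
In Theorem~\ref{thm:main}, can $\dim\Omega$ be bounded in terms of $\dim\Psi$ alone?
\end{question}

\end{document}
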